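\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate]{nosep,topsep=0.3em,label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Dmax}{d_{\max}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Iflat}{\mathcal{I}^{\mathrm{flat}}}
\newcommand{\Isplit}{\mathcal{I}^{\mathrm{split}}}
\newcommand{\Imerge}{\mathcal{I}^{\mathrm{merge}}}
\newcommand{\Ring}{\mathcal{R}}

\title{Protecting One Edge: Sharper Bounds for Unsplittable\\ Multicommodity Flows in Outerplanar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
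A multicommodity flow in an undirected capacitated graph is \emph{unsplittable} if every demand travels on one path. Consider the least $\alpha$ such that, in an outerplanar graph, any demands that can be routed fractionally can also be routed unsplittably after adding $\alpha\,\Dmax$ to each capacity, where $\Dmax$ is the largest demand. Alem\'an Espinosa and Schlomberg proved that $\alpha\in[\frac43,2]$.

We improve both bounds and show that $\alpha\in[\frac{23}{17},\frac75]$, an interval of length less than $0.05$. The upper bound is achieved in polynomial time. Its proof is a lossless reduction from outerplanar graphs to cycles in which one prescribed edge must not be overloaded at all, followed by a new rounding theorem for such cycles.
\end{abstract}

\section{Introduction}

In a multicommodity flow problem, several source-sink pairs compete for the capacity of one network. An instance $(G,u,H,d)$ consists of an undirected \emph{supply graph} $G$ with capacities $u\ge 0$ and a \emph{demand graph} $H$ on the same vertices with demand values $d\ge0$. It is \emph{feasible} if $d(h)$ units can be sent between the ends of every $h\in E(H)$ simultaneously, within the capacities. Each demand may be spread over many paths, so feasibility can be decided by linear programming.

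\medskip
\noindent\textbf{Unsplittable multicommodity flows.}
If every demand has to use a single path, even a feasible instance may need extra capacity. The natural unit for this extra capacity is the largest demand value $\Dmax$, and one would like to know, for a given class of networks, which multiple of $\Dmax$ suffices.

When $G$ is a cycle, this is the \emph{ring-loading} problem, for which Schrijver, Seymour, and Winkler~\cite{SSW} showed that $\frac32\Dmax$ is enough. Alem\'an Espinosa and Kumar~\cite{AK} obtained the first constant for all \emph{outerplanar} graphs, namely $3.6$. Alem\'an Espinosa and Schlomberg~\cite{AS} lowered it to $2$ and proved that no constant below $\frac43$ is possible. To our knowledge, these are the best bounds in the literature.

\subsection{Our Contributions}

As in~\cite{AS}, we write $\alpha_O$ for the optimal constant for outerplanar graphs and $\alpha_{RL}$ for the optimal constant for cycles. Our main result is that $\alpha_O\le\frac75$.

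\begin{theorem}\label{thm:main}
Every feasible instance $(G,u,H,d)$ with $G$ outerplanar has an unsplittable flow $y$ with
\[
y(e)\le u(e)+\tfrac75\,\Dmax\qquad\text{for all }e\in E(G).
\]
In addition, one can require $y(e^*)\le u(e^*)$ for any one prescribed edge $e^*$ of the outer face. Such a flow can be found in polynomial time.
\end{theorem}

A flow with $y(e^*)\le u(e^*)$ is said to \emph{protect} $e^*$. This requirement is the key to the proof: once it is imposed, outerplanar graphs are no harder than cycles.

\begin{theorem}\label{thm:reduction}
Let $\alpha\ge1$. Suppose that for every feasible instance on a cycle and every edge $e^*$ there is an unsplittable flow that protects $e^*$ and exceeds no capacity by more than $\alpha\,\Dmax$. Then the same holds for every feasible instance on an outerplanar graph and every edge $e^*$ of its outer face.
\end{theorem}

One might now expect the lower bound $\frac43$ of~\cite{AS} to be the true value. We show that it is not.

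\begin{theorem}\label{thm:lower}
For every $\varepsilon>0$ there is a feasible instance on an outerplanar graph in which every unsplittable flow exceeds some capacity by more than $(\frac{23}{17}-\varepsilon)\,\Dmax$.
\end{theorem}

Let $\alpha_P$ be the least $\alpha$ that satisfies the hypothesis of Theorem~\ref{thm:reduction}. Our results give
\[
1.3529<\tfrac{23}{17}\le\alpha_O\le\alpha_P\le\tfrac75=1.4 .
\]
The gap between the bounds on $\alpha_O$ thus shrinks from $\frac23$ to $\frac4{85}$. We do not determine the exact value of $\alpha_O$, and we do not know whether $\alpha_O=\alpha_P$.

\subsection{Related Work}

The bound $\alpha_{RL}\le\frac32$ of~\cite{SSW} was improved to $\frac{19}{14}$ by Skutella~\cite{Sku}, to $\frac{13}{10}$ by D\"aubel~\cite{Dau}, and recently to $\frac54$ by Unda~\cite{Unda}. Skutella also showed that $\alpha_{RL}\ge1.1$; see~\cite{Unda} for slightly larger lower bounds found by computer. These upper bounds do not come with a protected edge, and Theorem~\ref{thm:lower} implies that the last two cannot.

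Dinitz, Garg, and Goemans~\cite{DGG} proved that an extra $\Dmax$ suffices in any graph if all demands share a source. Alem\'an Espinosa, Kumar, Poremba, and Shepherd~\cite{AKPS} obtained $2\,\Dmax$ when $G+H$ is planar. Poremba and Shepherd~\cite{PS} obtained $6\,\Dmax$ for a class containing both these instances and the planar single-source ones.

\subsection{Technical Contributions and Overview}

\textbf{From outerplanar graphs to cycles.}
Our recursion starts from the cut and split instances of~\cite{AS}. A chord $f$ separates a part $K$ of the graph from $e^*$. We flatten $K$ into a path, solve the smaller instance, and use its solution to define the demands that must be routed inside $K$. These demands become feasible when the capacity of $f$ is raised by $\alpha\,\Dmax$. If we then solve $K$ while protecting $f$, nothing more is lost.

This works as long as the demands with both ends inside $K$ stay in $K$. The difficulty is that they may need to leave $K$ and pass through $e^*$. We reduce this situation to the one where the rest of the graph is a single path $R$, and then look at the traffic on $e^*$. If a certain part of it is light, we can move that part away before rounding. If it is heavy, we delete $f$, add its capacity to $R$, and recurse. The heavy traffic then guarantees enough room to repair the result greedily.

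\smallskip
\noindent\textbf{Cycles with a protected edge.}
Routings on a cycle correspond to walks on the real line with two choices per step~\cite{SSW,Sku}. We use two ideas of Skutella~\cite{Sku}: walks that come close can be spliced, and three walks that stay apart keep their cyclic order if no demand has medium size. His proof handles a medium demand by rotating the cycle so that this demand comes last. A protected edge rules out such rotations. We show instead that, unless a solution is at hand, all relevant walks make the same choice at every medium demand.

\smallskip
\noindent\textbf{The lower bound.}
We give a cycle with nine demands in which a whole interval of loads on $e^*$ is impossible without a large violation elsewhere. As in~\cite{AS}, we then chain copies of the cycle whose capacities change gradually.

\section{Preliminaries and Notation}

Graphs are undirected and may have parallel edges. Two parallel edges count as a cycle. We write $[n]=\{1,\dots,n\}$, denote by $\delta_G(S)$ the set of edges with exactly one end in $S$, and put $u(F)=\sum_{e\in F}u(e)$. The subpath of a path $P$ between $a$ and $b$ is $P[a,b]$.

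\subsection{Multicommodity Flows}

A \emph{flow} $x$ distributes the value $d(h)$ of each demand $h$ over paths joining the ends of $h$. The \emph{load} $x(e)$ is the total amount on paths containing $e$, and $x$ is \emph{feasible} if $x(e)\le u(e)$ for all $e$. A demand is \emph{split} if it uses more than one path, and $x$ is \emph{unsplittable} if no demand is split. Whenever a rerouting creates cycles in a route, we delete them at the end; this increases no load. To \emph{fix} an unsplit demand means to remove it and to subtract its value from the capacities along its path.

\subsection{Outerplanar Instances}

We take $G$ to be drawn in the plane with all vertices on the outer face. All paths between two given vertices traverse the same blocks, entering and leaving them at the same vertices. An instance therefore decomposes into one instance per block, and bridges need no rounding. So we assume that $G$ is $2$-connected. Its outer face is then bounded by a cycle $C$ through all vertices. The edges of $C$ are \emph{outer edges} and the others are \emph{inner edges}.

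\subsection{Cut-Condition}

Every feasible instance satisfies $d(\delta_H(S))\le u(\delta_G(S))$ for all $S\subseteq V(G)$. It is enough to check this \emph{cut-condition} when $S$ and its complement both induce connected subgraphs~\cite{Sch}. We need the following case of the Okamura--Seymour theorem.

\begin{theorem}[\cite{OS}]\label{thm:OS}
An instance on a $2$-connected outerplanar graph is feasible if and only if $d(\delta_H(S))\le u(\delta_G(S))$ whenever $S$ is the vertex set of a subpath of the outer cycle.
\end{theorem}

\subsection{Cycles and Walks}\label{sec:walks}

Let $G$ be a cycle with a distinguished edge $e^*$. For a feasible instance on $G$, one can find in polynomial time a feasible flow $x$ whose split demands pairwise cross~\cite{SSW}. This means that they can be named $\{s_i,t_i\}$, $i\in[k]$, so that $s_1,\dots,s_k,t_1,\dots,t_k$ are distinct and occur in this order around the cycle. We choose the names so that $e^*$ lies between $s_k$ and $t_1$. Let $d_i$ be the value of the $i$-th split demand, let $r_i>0$ be the amount it sends through $e^*$, and put $\bar r_i=d_i-r_i>0$.

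A \emph{walk} (called a pattern in~\cite{Sku}) is a sequence $p_0,\dots,p_k$ of real numbers with steps
\[
z_i:=p_i-p_{i-1}\in\{\bar r_i,\,-r_i\}.
\]
We call the first choice \emph{up} and the second \emph{down}, and we refer to the index of $p_j$ as \emph{time}. The walk is \emph{balanced} if $p_0=-p_k$. Balanced walks correspond bijectively to unsplittable flows $y$ that agree with $x$ on the unsplit demands: demand $i$ uses $e^*$ exactly if step $i$ goes up. For a balanced walk, $\sum_{i\le j}z_i-\sum_{i>j}z_i=2p_j$. Hence, with $s_{k+1}:=t_1$ and $t_{k+1}:=s_1$, we have for $j\in[k]$
\begin{equation}\label{eq:load}
y(e)-x(e)=\begin{cases}\phantom{-}2p_j&\text{if $e$ lies between $s_j$ and $s_{j+1}$},\\ -2p_j&\text{if $e$ lies between $t_j$ and $t_{j+1}$}.\end{cases}
\end{equation}
In particular, $y(e^*)-x(e^*)=2p_k$.

\section{Improved Upper Bound for Outerplanar Instances}

We first prove Theorem~\ref{thm:main} for cycles, and then give the reduction from outerplanar graphs.

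\subsection{Ring-Loading with a Protected Edge}

\begin{theorem}\label{thm:ring}
Given a feasible instance on a cycle and an edge $e^*$, one can find in polynomial time an unsplittable flow that protects $e^*$ and exceeds no capacity by more than $\frac75\Dmax$.
\end{theorem}

We scale the instance so that $\Dmax=20$ and prove a more general statement about walks.

\begin{lemma}\label{lem:walk}
Suppose that $d_i=r_i+\bar r_i\le20$ for all $i\in[k]$, and let $a,b\in[-7,7]$. Then for some $\sigma\in[-7,7]$ there is a walk from $p_0=a+\sigma$ to $p_k=b-\sigma$ that stays in $[-14,14]$. It can be found in polynomial time.
\end{lemma}

For $a=7$ and $b=-7$ this walk is balanced, with $p_k\le0$ and $|2p_j|\le28=\frac75\Dmax$ for all $j$. So Theorem~\ref{thm:ring} follows from the lemma and~\eqref{eq:load}.

\begin{proof}[Proof of Lemma~\ref{lem:walk}]
Call a walk with the required properties a \emph{solution}. We use induction on $k$. For $k=0$, take $\sigma=(b-a)/2$. Let $k\ge1$. If $a+z_1\in[-7,7]$ for some choice of $z_1$, we apply induction to steps $2,\dots,k$ with $a+z_1$ in place of $a$, and prepend the point $a+\sigma\in[-14,14]$. We argue likewise if $b-z_k\in[-7,7]$ for some choice of $z_k$. Thus we may assume that
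\begin{equation}\label{eq:ends}
a-r_1<-7,\qquad a+\bar r_1>7,\qquad b_-:=b-\bar r_k<-7,\qquad b_+:=b+r_k>7.
\end{equation}
Note that $b_+-b_-\le20$. Suppose for a contradiction that there is no solution. This assumption and~\eqref{eq:ends} are preserved by two symmetries of the problem: negating all positions, and reversing time. Each of them exchanges up and down.

\medskip
\noindent\emph{Narrow walks.}
A walk is \emph{narrow} if it stays in $[-10,10]$. As $d_i\le20$, from any point of this interval at least one of the two steps remains in it, both forwards and backwards in time. For $\theta\in\{-3,3\}$, a \emph{forward $\theta$-walk} is a narrow walk $X$ with $X_0=a+\theta$, and a \emph{backward $\theta$-walk} is a narrow walk $Y$ with $Y_k=b-\theta$.

A narrow walk, built step by step from a given first or last point, \emph{follows} a narrow walk $Z$ if it copies the step of $Z$ whenever this keeps it in $[-10,10]$. When it cannot copy, the two walks move towards each other. So in each step of the construction their distance $\Delta$ either stays the same or becomes $|\Delta-d_i|\le\max\{\Delta,20-\Delta\}$. The same holds for two walks that are built forwards and follow the same $Z$. In both situations:
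\begin{equation}\label{eq:follow}
\text{if the distance starts below $20-\lambda$ and always exceeds $\lambda$, it stays below $20-\lambda$.}
\end{equation}

\medskip
\noindent\emph{Splicing.}
Take a forward $\theta$-walk $X$, a backward $\theta'$-walk $Y$, times $\ell\le m$, and any choice of steps $z_{\ell+1},\dots,z_m$. Define the \emph{gap}
\[
g:=X_\ell+z_{\ell+1}+\dots+z_m-Y_m ,
\]
and suppose that $|g|+|\theta-\theta'|\le8$. Shift $X_0,\dots,X_\ell$ by $(\theta'-\theta-g)/2$ and shift $Y_m,\dots,Y_k$ by $(\theta'-\theta+g)/2$. The chosen steps now join the two parts into a walk from $a+\sigma$ to $b-\sigma$, where $\sigma=(\theta+\theta'-g)/2$. Both shifts have absolute value at most $4$, so $|\sigma|\le7$ and the shifted parts lie in $[-14,14]$. Hence this \emph{splice} is a solution unless it leaves $[-14,14]$ strictly between times $\ell$ and $m$. That cannot happen if $m\le\ell+1$ or if all chosen steps go down. Taking $\ell=m$, we obtain for all $j$
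\begin{equation}\label{eq:apart}
|X_j-Y_j|>8\ \text{ if }\theta=\theta',\qquad |X_j-Y_j|>2\ \text{ if }\theta\ne\theta'.
\end{equation}

\medskip
\noindent\emph{The last step.}
Call a number \emph{attained} if it equals $p_{k-1}+\sigma$ for some $\sigma\in[-7,7]$ and some partial walk $p_0,\dots,p_{k-1}$ in $[-14,14]$ with $p_0=a+\sigma$. Neither $b_-$ nor $b_+$ is attained, since one more step would lead to $b-\sigma$ and give a solution.

\begin{claim}\label{cl:end}
Every forward $\theta$-walk $X$ satisfies $b_-+8<X_{k-1}+\theta<b_+-8$ and $|X_k-(b-\theta)|<12$. Every backward $\theta$-walk $Y$ satisfies $|Y_0-(a+\theta)|<12$.
\end{claim}
\noindent\emph{Proof.}
Put $c=X_{k-1}+\theta$. Shifting $X$ by amounts in $[-4,4]$ shows that all of $[c-8,c+8]$ is attained. So $c$ has distance more than $8$ from both $b_-$ and $b_+$. Since $|c|\le13$, \eqref{eq:ends} gives $b_-+8<c<b_+-8$. Therefore $c$ has distance less than $12$ from both $b_-$ and $b_+$, and $X_k-(b-\theta)$ equals $c-b_-$ or $c-b_+$. The last assertion follows by reversing time.\hfill$\triangleleft$

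\begin{claim}\label{cl:close}
If $X^+$ is a forward $3$-walk and $X^-$ is a forward $(-3)$-walk, then $|X^+_j-X^-_j|>2$ for all $j\le k-1$.
\end{claim}
\noindent\emph{Proof.}
Otherwise $X^\pm_j=Z_j\pm\eta$ for some $Z_j\in[-10,10]$ and $|\eta|\le1$. Extend $Z_j$ to a narrow partial walk $Z_j,\dots,Z_{k-1}$. For $-3\le t\le\min\{4,4+\eta\}$, take $X^+$ shifted by $t-\eta$ up to time $j$, and continue with $Z$ shifted by $t$. Both shifts lie in $[-4,4]$, and $\sigma=3+t-\eta$. So $Z_{k-1}+2t+3-\eta$ is attained. As $t$ varies, $2t+3-\eta$ runs from $-3-\eta<0$ to $11-|\eta|\ge10$. Thus all of $Z_{k-1}+[0,10]$ is attained. Symmetrically, $X^-$ shows that all of $Z_{k-1}+[-10,0]$ is attained. The union is a closed interval of length $20$ containing $0$, so it contains $b_-$ or $b_+$, a contradiction.\hfill$\triangleleft$

\begin{claim}\label{cl:medium}
If $4\le d_j\le16$, then all forward and backward $\theta$-walks, for both values of $\theta$, make the same choice in step $j$.
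\end{claim}
\noindent\emph{Proof.}
By negation we may assume that $\bar r_j\le8$. We show that all these walks go up in step $j$. Applying both symmetries together preserves up and down, so it suffices to treat forward walks.

Suppose that a forward $\theta$-walk $X$ goes down in step $j$. Let $Y$ be the backward $\theta$-walk that follows $X$. By Claim~\ref{cl:end}, \eqref{eq:follow} and~\eqref{eq:apart}, we have $8<|X_i-Y_i|<12$ for all $i$. Two values of $X_i-Y_i$ therefore differ by less than $4$ or by more than $16$, so $Y$ also goes down in step $j$. If $X_j<Y_j$, joining $X_{j-1}$ to $Y_j$ by the step up has gap $X_j-Y_j+d_j\in(-8,8)$ and gives a solution. Hence $X_j-Y_j>8$.

For $0\le\ell<j\le m\le k$, let
\[
\gamma(\ell,m):=X_\ell-(r_{\ell+1}+\dots+r_m)-Y_m
\]
be the gap when all steps between times $\ell$ and $m$ go down. We always have $|\gamma(\ell,m)|>8$, since there is no solution, and we have just seen that $\gamma(j-1,j)>8$. Choose $\ell,m$ with $\gamma:=\gamma(\ell,m)>8$ and $m-\ell$ maximal. By~\eqref{eq:ends}, $\ell=0$ would give $\gamma\le a+\theta-r_1+10<6$, and $m=k$ would give $\gamma\le10+\theta-b_+<6$. So $\gamma(\ell,m+1)$ and $\gamma(\ell-1,m)$ are defined. Both are at least $\gamma-20>-12$, and by maximality both are less than $-8$.

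In each of these two longer connections, change step $j$ from down to up. The gaps become
\[
g':=\gamma(\ell,m+1)+d_j\qquad\text{and}\qquad g'':=\gamma(\ell-1,m)+d_j .
\]
They lie in $(-8,8)$ and are at least $\gamma+d_j-20$. Let $W'$ and $W''$ be the corresponding splices, and put
\[
p:=X_\ell-\sum_{\ell<i<j}r_i,\qquad q:=Y_m+\sum_{j<i\le m}r_i .
\]
Then $p-q=\gamma+r_j$, and so $-10\le q<p\le10$. It follows that $W'_{j-1}=p-g'/2$ and $W''_j=q+g''/2$ lie in $[-14,14]$. All connecting steps other than step $j$ go down. As neither splice is a solution, we must have $W'_j>14$ and $W''_{j-1}<-14$. But then
\[
28<W'_j-W''_{j-1}=p-q+2\bar r_j-\frac{g'+g''}{2}\le\gamma+r_j+2\bar r_j-(\gamma+d_j-20)=20+\bar r_j\le28,
\]
a contradiction.\hfill$\triangleleft$

\medskip
\noindent\emph{Three walks.}
Fix a backward $3$-walk $Y$. Let $X^+$ and $X^-$ be the forward $3$-walk and the forward $(-3)$-walk that follow $Y$. At time $0$ their pairwise distances are less than $18$, because $X^+_0-X^-_0=6$ and $|X_0^+-Y_0|<12$ by Claim~\ref{cl:end}. By~\eqref{eq:apart}, Claim~\ref{cl:close} and~\eqref{eq:follow}, each factor of
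\[
\Pi_j:=(X^+_j-X^-_j)\,(Y_j-X^+_j)\,(Y_j-X^-_j)
\]
has absolute value in $(2,18)$ for $0\le j\le k-1$.

Consider a step $j\le k-1$. If the three walks make the same choice, no factor changes. Otherwise exactly two factors change, each by $\pm d_j$, and Claim~\ref{cl:medium} gives $d_j<4$ or $d_j>16$. In the first case both factors keep their signs. In the second case both change their signs. So $\Pi_0$ and $\Pi_{k-1}$ have the same sign.

At time $0$ we have $X^+_0-X^-_0=6$ and $|Y_0-X_0^+|>8$. Thus $Y_0$ is not between $X_0^-$ and $X_0^+$, and $\Pi_0>0$. At time $k-1$, Claim~\ref{cl:end} places $X^+_{k-1}+3$ and $X^-_{k-1}-3$ in the interval $(b_-+8,b_+-8)$, whose length is at most $4$. Hence
\[
b_--3<X^+_{k-1}<X^-_{k-1}<b_+-3 .
\]
Since $Y_{k-1}\in\{b_--3,\,b_+-3\}$, we get $\Pi_{k-1}<0$. This contradiction shows that a solution exists.

The argument is constructive. After the reduction to~\eqref{eq:ends}, the claims are needed only for $Y$, $X^+$ and $X^-$. Their proofs, together with~\eqref{eq:apart}, examine polynomially many explicit candidate walks, and the contradiction shows that one of these candidates is a solution.
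\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:reduction}}

Throughout this subsection, $\alpha\ge1$ satisfies the hypothesis of Theorem~\ref{thm:reduction}, and we scale so that all demand values are at most $1$. Let $\I=(G,u,H,d)$ be a feasible instance on a $2$-connected outerplanar graph, and let $e^*$ be an outer edge. Put
\[
U(e^*):=u(e^*)\qquad\text{and}\qquad U(e):=u(e)+\alpha\quad\text{for }e\ne e^*.
\]
An unsplittable flow $y$ is \emph{good for $(\I,e^*)$} if $y(e)\le U(e)$ for all $e$. We use the same term for other instances, with their own capacities and protected edges.

The ends of an inner edge $f=\{v,w\}$ divide the outer cycle into two $vw$-paths. Let $R$ be the one containing $e^*$ and let $P$ be the other. Let $K_f$ be the subgraph drawn in the closed region bounded by $P+f$. It is attached to the rest of $G$ only at $v$ and $w$. A demand is \emph{$f$-internal} if both its ends are interior vertices of $P$. For $e\in E(P)$, let $\Sigma(e)$ be the set of edges of $K_f$ joining the two components of $P-e$. This is a semi-cut in the terminology of~\cite{AS}, and it always contains $f$.

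The next definition and lemma adapt the cut and split instances of~\cite{AS}.

\begin{definition}[Flattened instance]
The instance $\Iflat$ arises from $\I$ by deleting $E(K_f)\setminus E(P)$ and giving each $e\in E(P)$ the capacity $u(\Sigma(e))$.
\end{definition}

The \emph{projection} of a flow for $\I$ is obtained by replacing each edge $\{a,b\}$ of $K_f$ by $P[a,b]$ in every path. The projection of a feasible flow is feasible for $\Iflat$, and no demand sends more flow than before through an edge outside $K_f$.

\begin{lemma}\label{lem:split}
Let $y'$ be good for $(\Iflat,e^*)$, and suppose that it routes every $f$-internal demand along $P$. Then one can construct a feasible instance $\Isplit$ on $K_f$, with demand values at most $1$, such that every good flow for $(\Isplit,f)$ yields a good flow for $(\I,e^*)$.
\end{lemma}
\begin{proof}
The edges of $P$ used by a demand in $y'$ form at most one subpath. For $f$-internal demands this is assumed. For any other demand, a maximal such subpath can end only at $v$, at $w$, or at the unique end of the demand in the interior of $P$, if there is one. Two such subpaths would need four distinct ends.

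For each of these subpaths, $\Isplit$ has a demand between its ends, with the value of the original demand. The capacity of $f$ is $u(f)+\alpha$, and the other edges of $K_f$ keep their capacities from $\I$.

We apply Theorem~\ref{thm:OS} to $K_f$, whose outer cycle is $P+f$. Suppose first that one side $S$ of the cut contains neither $v$ nor $w$. Every demand has kept its ends in the interior of $P$ and has gained no new ones there. So both the demand and the capacity across the cut are the same as for $S$ in $\I$. Otherwise the cut is $\Sigma(e)$ for some $e\in E(P)$. The demand across it is $y'(e)\le u(\Sigma(e))+\alpha$, and the right-hand side is its capacity because $f\in\Sigma(e)$. Thus $\Isplit$ is feasible.

Given a good flow for $(\Isplit,f)$, substitute its paths for the corresponding subpaths in $y'$. Loads outside $K_f$ do not increase. Every edge $e$ of $K_f$, including the protected edge $f$, has load at most $u(e)+\alpha$.
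\end{proof}

We now choose $f$, using an exchange argument similar to the one applied in~\cite{AS} to cuts of size two.

\begin{lemma}\label{lem:choice}
If $G$ is not a cycle, one can find in polynomial time an inner edge $f$ and a feasible flow $x$ such that
\begin{enumerate}
\item $x$ routes every $f$-internal demand within $K_f$, or
\item $G=K_f\cup R$, and $x$ routes every demand with both ends on $R$ along $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F$ be the inner face containing $e^*$. The graph $G$ is obtained from the boundary cycle of $F$ by replacing each inner edge $f'$ on it by $K_{f'}$. Let $f=\{v,w\}$ be one of these inner edges. By linear programming, find a feasible flow $x$ that minimizes the total amount $\mu$ sent through $e^*$ by $f$-internal demands. If a path of such a demand leaves $K_f$, it contains a $vw$-subpath outside $K_f$, and this subpath uses $e^*$. So (i) holds if $\mu=0$.

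Suppose that $\mu>0$. We claim that no demand without an end in the interior of $P$ uses an edge of $K_f$. Otherwise one of its paths contains a $vw$-subpath inside $K_f$. For a small amount of flow, exchange this subpath with the $vw$-subpath through $e^*$ of an $f$-internal demand. This increases no load and decreases $\mu$, a contradiction.

If $F$ has a second inner edge $f'$, then an $f'$-internal demand that left $K_{f'}$ would have to traverse $K_f$. By the claim, (i) holds for $f'$. If $F$ has no second inner edge, then $G=K_f\cup R$ and the claim gives~(ii).
\end{proof}

The next two lemmas deal with case (ii). We first fix all demands with both ends on $R$, and keep writing $\I$, $u$, $U$ and $x$ for what remains. Let $R_v$ and $R_w$ be the components of $R-e^*$ containing $v$ and $w$. Every remaining demand has an end in the interior of $P$. We call it a \emph{$v$-demand} if its other end lies on $R_v$, and a \emph{$w$-demand} if its other end lies on $R_w$. All other demands are $f$-internal. Let $\tau_v$, $\tau_w$ and $\mu$ be the amounts that these three classes send through $e^*$ in $x$. By symmetry we may assume that $\tau_w\le\tau_v$, and we put
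\[
\nu:=\tau_w+\mu .
\]

\begin{lemma}[Light traffic]\label{lem:light}
If $x(e^*)\le1$ or $\nu\le\frac12$, then there is a good flow for $(\Iflat,e^*)$ that routes every $f$-internal demand along $P$.
\end{lemma}
\begin{proof}
The supply graph of $\Iflat$ is the cycle $P\cup R$. Let $u'$ denote its capacities and let $x'$ be the projection of $x$. To \emph{switch} flow of a demand means to move it to the other path of that demand. If $x(e^*)\le1$, switch all flow away from $e^*$. The result is unsplittable, the $f$-internal demands use $P$, and no load has risen by more than $1\le\alpha$.

Now let $\nu\le\frac12$. First switch away all the flow that $w$-demands and $f$-internal demands send through $e^*$ in $x'$. Its amount $\nu'$ is at most $\frac12$. The load drops by $\nu'$ on $R_v+e^*$ and rises by at most $\nu'$ elsewhere.

Next, sort the $v$-demands by the position of their ends on $P$, starting with the one farthest from $v$. In this order, switch their flow onto $e^*$ until $\nu'$ units have been switched or no flow is left to switch. The resulting flow $x''$ satisfies
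\[
x''(e)\le u'(e)\ \text{ on }R_v+e^*,\qquad x''(e)\le u'(e)+2\nu'\le u'(e)+\alpha\ \text{ everywhere}.
\]
If no flow is left to switch, then $x''$ is unsplittable and we are done.

Otherwise, let $z$ be the end on $P$ of the last demand that was switched, with $z:=w$ if $\nu'=0$. The $\nu'$ units switched in the second stage have all left $P[v,z]$, so $x''(e)\le u'(e)$ holds on $P[v,z]$ too. Moreover, every split demand of $x''$ has one end on $R_v$ and the other on $P[v,z]$. A path of such a demand contains a given edge of $R_w\cup P[z,w]$ if and only if it contains $e^*$.

Apply the hypothesis of Theorem~\ref{thm:reduction} to the split demands, with capacities equal to their loads in $x''$, and protect $e^*$. The load on $e^*$ does not rise, and hence neither does any load on $R_w\cup P[z,w]$. The loads on $R_v\cup P[v,z]$ rise by at most $\alpha$. So the resulting flow is good, and the $f$-internal demands remain on $P$.
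\end{proof}

\begin{definition}[Merged instance]
The instance $\Imerge$ arises from $\I$ by deleting $f$ and adding $u(f)$ to the capacity of every edge of $R$.
\end{definition}

This instance is feasible, because the flow on $f$ can be sent along $R$ instead.

\begin{lemma}[Heavy traffic]\label{lem:heavy}
If $x(e^*)\ge1$ and $\nu\ge\frac12$, then every good flow $y'$ for $(\Imerge,e^*)$ can be turned into a good flow for $(\I,e^*)$ in polynomial time.
\end{lemma}
\begin{proof}
View $y'$ as a flow in $G$, and call an edge $e$ \emph{overloaded} if its load exceeds $U(e)$. Only edges of $R$ can be overloaded, each by at most $u(f)$. The edge $f$ is unused.

Draw $R$ with $v$ on the left and $w$ on the right. The edges of $R$ on any path of a remaining demand form at most one subpath, which we call a \emph{piece}. For a $v$-demand or a $w$-demand, the piece leads from $v$ or $w$ to the end of the demand on $R$, and we call that end its \emph{tip}. For an $f$-internal demand the piece is all of $R$, and we regard it as leading from $v$ to the tip $w$. Pieces starting at $v$ are \emph{rightward} and pieces starting at $w$ are \emph{leftward}. To \emph{flip} a rightward piece with tip $z$ is to replace it by $f$ followed by the leftward piece $R[w,z]$, which is empty if $z=w$. Leftward pieces are flipped symmetrically.

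For $e\in E(R)$, let $n(e)$ be the rightward load minus the leftward load in the current unsplittable flow. Define $n_x(e)$ in the same way for $x$, but counting only $v$-demands and $w$-demands. When we pass an interior vertex of $R$ from left to right, both $n$ and $n_x$ drop by the total value of the demands ending there. So $n-n_x$ is constant along $R$, also after any number of flips.

In $x$, the $f$-internal demands send $\mu$ units along all of $R$. Hence $|n_x(e)|\le u(e)-\mu$ on $R$. Also $n_x(e^*)=\tau_w-\tau_v$. Put
\[
m(e):=n_x(e)+\min\{\mu,\ \tau_v-\tau_w\}.
\]
Then $|m(e)|\le u(e)$ on $R$, and
\[
|m(e^*)|=\max\{0,\ \tau_v-\tau_w-\mu\}=\max\{0,\ x(e^*)-2\nu\}\le u(e^*)-1 .
\]
As $\alpha\ge1$, we conclude that
\begin{equation}\label{eq:room}
|m(e)|\le U(e)-1\qquad\text{for all }e\in E(R).
\end{equation}

While some edge of $R$ is overloaded, consider the constant $\xi=n-m$. Suppose that $\xi\ge0$. By~\eqref{eq:room}, an edge $e$ of $R$ that lies in no rightward piece has load
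\[
-n(e)=-m(e)-\xi\le U(e)-1 .
\]
So every overloaded edge of $R$ lies in a rightward piece. Flip a longest rightward piece. It contains all other rightward pieces, and therefore all overloaded edges of $R$. Its own edges lose load. The other edges of $R$ had load at most $U(e)-1$, so they do not become overloaded. If $\xi<0$, flip a longest leftward piece, with the symmetric conclusion.

Thus a flip overloads no new edge of $R$, and it removes one piece from every overloaded edge of $R$. The process therefore stops after at most $|E(H)|$ flips. An edge of $R$ that is overloaded just before the last flip has lost the value of every piece flipped earlier. These values hence sum to less than $u(f)$, and the final load on $f$ is less than $u(f)+1\le U(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
We show by induction on the number of inner edges that $(\I,e^*)$ has a good flow. If there are none, this is the hypothesis. Otherwise take $f$ and $x$ from Lemma~\ref{lem:choice}. The supply graphs of $\Iflat$, $\Isplit$ and $\Imerge$ are $2$-connected and outerplanar, and they have fewer inner edges than $G$.

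\begin{description}
\item[Case 1:] Lemma~\ref{lem:choice}(i) holds. The projection of $x$ routes the $f$-internal demands along $P$. Fix them in $\Iflat$, apply induction to the remaining feasible instance, and put them back. This gives a flow $y'$ as required in Lemma~\ref{lem:split}. Induction for $(\Isplit,f)$ completes this case.

\item[Case 2:] Lemma~\ref{lem:choice}(ii) holds. Fix the demands with both ends on $R$; it suffices to find a good flow for what remains. If $x(e^*)\le1$ or $\nu\le\frac12$, then Lemma~\ref{lem:light} provides $y'$, and we finish as in Case~1. Otherwise we apply induction to $(\Imerge,e^*)$ and then use Lemma~\ref{lem:heavy}.\qedhere
\end{description}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Existence follows from Theorems~\ref{thm:reduction} and~\ref{thm:ring}. The one or two recursive calls made for an instance have, in total, one inner edge fewer than that instance, so the number of calls is linear. No call has more demands than the input. All capacities in the recursion are integer combinations, with polynomially bounded coefficients, of the input numbers and $\frac75\Dmax$. Each call solves at most one linear program for Lemma~\ref{lem:choice}, uses Theorem~\ref{thm:ring} at most once, and does polynomially many further operations. Hence the algorithm runs in polynomial time.
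\end{proof}

\section{Improved Lower Bound for Outerplanar Instances}

We first analyze a single cycle, and then join shifted copies of it into a ladder.

\subsection{Warm Up: A Cycle with Nine Demands}

For $0\le\lambda\le23$, let $\Ring(\lambda)$ be the instance on the cycle $s_1,\dots,s_9,t_1,\dots,t_9$ with demands $\{s_i,t_i\}$ and $e^*=\{s_9,t_1\}$, given by the following data in the notation of Section~\ref{sec:walks}.
\[
\begin{array}{c|ccccccccc}
i&1&2&3&4&5&6&7&8&9\\\hline
\bar r_i&5+\lambda&16&17&16&16&13&15&16&6+\lambda\\
r_i&29-\lambda&16&17&14&18&13&19&14&28-\lambda\\
d_i&34&32&34&30&34&26&34&30&34
\end{array}
\]
The capacities are the loads of this fractional flow. So $\Ring(\lambda)$ is feasible, and $\Dmax=34$. By~\eqref{eq:load}, a balanced walk with $|p_j|\ge23$ for some $j$ exceeds a capacity by at least $46=\frac{23}{17}\Dmax$.

\begin{lemma}\label{lem:hole}
If a balanced walk for $\Ring(\lambda)$ has $|p_j|<23$ for all $j\in[8]$, then $p_9\ge\lambda$ or $p_9\le\lambda-23$.
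\end{lemma}
\begin{proof}
Raising $p_0$ by $\lambda$ and lowering $p_9$ by $\lambda$ gives a balanced walk for $\Ring(0)$. So we may assume that $\lambda=0$. Suppose for a contradiction that $0<p_0<23$.

Let $J\subseteq\{2,4,6,8\}$ be the set of even steps that go down. Put $\omega_i=(34-d_i)/2$, so that $(\omega_2,\omega_4,\omega_6,\omega_8)=(1,2,4,2)$, and write $\omega(J)=\sum_{i\in J}\omega_i$. Modulo $34$, the step $z_i$ is congruent to $\bar r_i+2\omega_i$ if $i\in J$, and to $\bar r_i$ otherwise. Since $\sum_i\bar r_i=120$, we get $-2p_0\equiv120+2\omega(J)\pmod{34}$, that is, $p_0\equiv8-\omega(J)\pmod{17}$. This leaves two cases:
\[
\text{(A)}\quad p_0=25-\omega(J)\ \text{ and }\ \omega(J)\ge3;\qquad\qquad
\text{(B)}\quad p_0=8-\omega(J)\ \text{ and }\ \omega(J)\le7 .
\]
Let $j$ be even, with $j\in J$ in case (A) and $j\notin J$ in case (B), and put
\[
M_j:=\sum_{i\in J,\ i<j}\omega_i-\sum_{i\in J,\ i>j}\omega_i .
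\]
In case (A) we have $z_j/2=\bar r_j/2+\omega_j-17$, and in case (B) we have $z_j/2=\bar r_j/2$. In both cases the midpoint of step $j$ satisfies
\[
\frac{p_{j-1}+p_j}{2}\equiv8+\sum_{i<j}\bar r_i+\frac{\bar r_j}{2}+M_j\equiv17+M_j-c_j\pmod{34},
\]
where $(c_2,c_4,c_6,c_8)=(-4,-3,\frac12,5)$. Consequently,
\[
\max\{|p_{j-1}|,|p_j|\}=\Bigl|\frac{p_{j-1}+p_j}{2}\Bigr|+\frac{|z_j|}{2}\ge17-|M_j-c_j|+\frac{|z_j|}{2}.
\]
This is at least $23$ if $M_j$ lies in the closed interval with center $c_j$ and radius $|z_j|/2-6$. The following table lists these intervals, together with sets $J$ for which $M_j$ lies in them. Sets are written as strings of digits.
\[
\begin{array}{c|c|l||c|l}
&\multicolumn{2}{c||}{\text{Case (A)}}&\multicolumn{2}{c}{\text{Case (B)}}\\
j&\text{interval}&\text{sets }J&\text{interval}&\text{sets }J\\\hline
2&[-6,-2]&24,\ 26,\ 28,\ 246,\ 248,\ 268&[-6,-2]&4,\ 6,\ 8,\ 46,\ 48,\ 68\\
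4&[-4,-2]&46,\ 48&[-5,-1]&26,\ 28,\ 268\\
6&[0,1]&6,\ 468,\ 2468&[0,1]&\emptyset,\ 2,\ 248\\
8&[4,6]&68&[3,7]&24,\ 246
\end{array}
\]
All twelve sets with $\omega(J)\ge3$ appear under (A), and all fourteen sets with $\omega(J)\le7$ appear under~(B). So $|p_i|\ge23$ for some $i\in[8]$, a contradiction.
\end{proof}

The next lemma will keep the demands of one copy out of the neighboring copies.

\begin{lemma}\label{lem:wide}
Every walk for $\Ring(\lambda)$ has $|2p_j|\ge21$ for some $j\in[8]$.
\end{lemma}
\begin{proof}
It suffices to find two of $p_2,\dots,p_7$ at distance at least $21$. Each of the steps $3,\dots,7$ has length at least $13$, so we are done if two consecutive ones have the same direction. If they alternate, then $p_7-p_2$ equals $17-14+16-13+15=21$ or $-17+16-18+13-19=-25$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

Call the paths $s_1,\dots,s_9$ and $t_1,\dots,t_9$ the \emph{rails} of $\Ring(\lambda)$. Call $\{s_1,t_9\}$ its \emph{left rung} and $\{s_9,t_1\}$ its \emph{right rung}.

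Fix $n\ge2$ and put $\lambda_\ell=23\ell/n$ for $0\le\ell\le n$. For each $\ell\in[n-1]$ take a copy of $\Ring(\lambda_\ell)$, called \emph{cell $\ell$}. For $\ell\in[n-2]$, identify the vertices $s_9$ and $t_1$ of cell $\ell$ with the vertices $s_1$ and $t_9$ of cell $\ell+1$, respectively. Replace the two rungs between these vertices by one edge whose capacity is the sum of theirs. The resulting supply graph is a ladder with subdivided rails, so it is outerplanar. The instance is feasible, as every cell can route its own demands, and $\Dmax=34$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $y$ be an unsplittable flow for this instance. We show that it exceeds some capacity by at least $46(1-\frac1n)$. We may assume that it exceeds no capacity by $46$ or more.

A path that leaves the cell of its demand does so at one end of a rung and returns at the other end. In between, it traverses both rails of the neighboring cell completely. Replacing each such detour by the rung gives an unsplittable flow for each $\Ring(\lambda_\ell)$, and thus a balanced walk $p^\ell$. This replacement does not change the load that the demands of a cell put on its own rails.

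By Lemma~\ref{lem:wide} and~\eqref{eq:load}, the demands of each cell already exceed the capacity of one of its rail edges by at least $21$. A detour through this cell would add at least $26$, the smallest demand value, for a total of at least $47$. So there are no detours.

It follows that $|p^\ell_j|<23$ for all $j\in[8]$. Put $q_\ell:=p^\ell_9$ for $\ell\in[n-1]$, and $q_0:=q_n:=0$. By Lemma~\ref{lem:hole}, every $\ell\in[n-1]$ satisfies
\[
q_\ell\ge\lambda_\ell\qquad\text{or}\qquad q_\ell\le\lambda_\ell-23 .
\]
The first alternative also holds for $\ell=0$, and the second holds for $\ell=n$. Hence there is an $\ell\in\{0,\dots,n-1\}$ with $q_\ell\ge\lambda_\ell$ and $q_{\ell+1}\le\lambda_{\ell+1}-23$. Let $e$ be the rung between cells $\ell$ and $\ell+1$; for $\ell=0$ or $\ell=n-1$, this means the first or the last rung of the ladder. By~\eqref{eq:load},
\[
y(e)-u(e)=2q_\ell-2q_{\ell+1}\ge46\Bigl(1-\frac1n\Bigr)=\frac{23}{17}\Bigl(1-\frac1n\Bigr)\Dmax .
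\]
Choosing $n>\frac{23}{17\varepsilon}$ completes the proof.
\end{proof}

\end{document}
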